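\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\lcm}{lcm}

\title{A short proof of the unbounded logarithmic limsup\\
in Erd\H{o}s Problem 684 via nested residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(u(n,k)\) be the largest divisor of \(\binom nk\) with no prime factor
above \(k\), and let \(f(n)\) be the least \(k\) with \(u(n,k)>n^2\).
Estimating \(f(n)\) is Erd\H{o}s Problem~684.  We give a short proof that
\[
 \limsup_{n\to\infty}
 \frac{f(n)}{\log n}\,
 \frac{\log\log\log n}{\log\log n}\geq1.
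\]
Bae obtained this inequality with \(1/2\) on the right.

The integer \(n\) comes from one application of the pigeonhole principle.
For each small prime \(p\), we code an integer by reducing it first modulo a
power of \(p\) and then modulo a multiple of the preceding power.  Equality
of codes controls all powers of \(p\) at once, so there is no exceptional
set to estimate.  The only input on primes is an upper bound for \(\pi(x)\),
and an elementary bound of Chebyshev type already yields Bae's theorem.
\end{abstract}

\section{Introduction and statement of the result}

Let \(\nu_p\) denote the \(p\)-adic valuation.  For integers
\(1\leq k\leq n\), put
\[
 u(n,k):=\prod_{p\leq k}p^{\nu_p\binom nk},
 \qquad
 f(n):=\min\{1\leq k\leq n:u(n,k)>n^2\},
\]
with \(\min\emptyset=+\infty\).  The problem of estimating \(f(n)\) was
raised by Erd\H{o}s \cite[pp.~76--77]{Erdos1979} and is number~684 in
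Bloom's list \cite{Bloom684}.

By work of Alexeev, Putterman, Sawhney, Sellke, and Valiant
\cite[Theorem~2.1]{APSSV26}, one has
\begin{equation}\label{eq:known-upper}
 f(n)\leq\left(\frac{24}{\pi^2-6}+o(1)\right)(\log n)^2,
\end{equation}
while \(f(n)\geq(1/2+o(1))\log n\) along a sequence.  Li \cite{Li2026}
showed that \(f(n)\) has normal order \(\frac2{1-\gamma}\log n\), where
\(\gamma\) is Euler's constant.  Bae \cite[Theorem~1.1]{Bae2026} proved
that the extremal order is larger: the limsup in \eqref{eq:main} below is at
least \(1/2\).  We give a simpler proof of that theorem, which also doubles
the constant.

\begin{theorem}[Worst-case lower bound]\label{thm:main}
The threshold \(f\) satisfies
\begin{equation}\label{eq:main}
 \boxed{
 \limsup_{n\to\infty}
 \frac{f(n)}{\log n}\,
 \frac{\log\log\log n}{\log\log n}\geq1.}
\end{equation}
In particular, \(\limsup_{n\to\infty}f(n)/\log n=\infty\).
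\end{theorem}

To obtain \(f(n)>K\), we construct \(n\) so that, for each prime
\(p\leq K\), the integers \(n,n-1,\ldots,n-K+1\) have the same \(p\)-adic
valuations as \(d,d+1,\ldots,d+K-1\), for some small \(d\) depending on
\(p\).

Three ideas are taken from \cite{Bae2026}: applying Dirichlet's box
principle to residues sorted into cells of length \(h\), shifting the
resulting difference by \(h\) to make the errors one-sided, and bounding
carries by those of a small binomial coefficient.  The observation that a
suitable residue modulo one power of \(p\) above \(K\) rules out all higher
carries appears, for the residue \(-1\), in the lower bound of
\cite{APSSV26}.  The new ingredient is the code \eqref{eq:code}.  It makes
the box principle deliver such a residue, as well as the approximation, with
only \(8K/h\) codewords per prime.

Section~\ref{sec:prelim} collects standard facts.  Section~\ref{sec:code}
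introduces the code, Section~\ref{sec:select} selects \(n\), and
Section~\ref{sec:completion} chooses the parameters.
Sections~\ref{sec:structure} and~\ref{sec:erdos} are commentary.
Throughout, \(p\) is a prime, logarithms are natural, and implied constants
are absolute.

\section{Carries and standard prime-number estimates}\label{sec:prelim}

Write \([x]_m\in\{0,\ldots,m-1\}\) for the remainder of \(x\) on division by
\(m\), and put \(L_H=\lcm(1,\ldots,H)\).  We need one routine consequence of
Legendre's formula.

\begin{lemma}[A common multiple]\label{lem:multiple}
For integers \(k,H\geq1\) and \(0\leq j\leq H\), the number
\(\binom{k+j}{k}\) divides \(L_H\binom{k+H}{k}\).
\end{lemma}

\begin{proof}
Fix \(p\).  By Legendre's formula, \(\nu_p\binom{k+j}{k}\) is the sum over
\(s=p,p^2,\ldots\) of the carries
\[
 c_s(j)=\left\lfloor\frac{k+j}s\right\rfloor
 -\left\lfloor\frac ks\right\rfloor
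 -\left\lfloor\frac js\right\rfloor\in\{0,1\}.
\]
There are \(\nu_p(L_H)\) terms with \(s\leq H\).  For \(s>H\) we have
\(\lfloor j/s\rfloor=\lfloor H/s\rfloor=0\), and so \(c_s(j)\leq c_s(H)\).
\end{proof}

From the prime number theorem (see \cite[Chapter~II.4]{Tenenbaum}) we use
only the upper bound
\begin{equation}\label{eq:pnt}
 \pi(x)\leq(1+o(1))\frac{x}{\log x}\qquad(x\to\infty).
\end{equation}
Since \(L_H\leq H^{\pi(H)}\), it implies \(\log L_H=O(H)\).

\section{Scales and the nested-residue code}\label{sec:code}

Let \(A\geq2\) and \(h\geq1\) be integers, and put \(K=Ah\).  For a prime
\(p\leq K\), let \(q\) be the largest power of \(p\) not exceeding \(4K\),
let \(r\) be the largest multiple of \(q\) not exceeding \(4K\), and put
\(Q=pq\).  By maximality, both \(Q\) and \(2r\) exceed \(4K\).  Thus
\begin{equation}\label{eq:scales}
 2h\leq K,\qquad 2K<r\leq4K<Q.
\end{equation}
Define the code of an integer \(x\) at \(p\) by
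\begin{equation}\label{eq:code}
 \Phi_p(x)=
 \left(\left\lfloor\frac{2X}{Q}\right\rfloor,
       \left\lfloor\frac{[X]_r}{h}\right\rfloor\right),
 \qquad\text{where } X=[x]_Q.
\end{equation}
The first coordinate is \(0\) or \(1\), and the second lies in
\(\{0,\ldots,4A-1\}\).  Hence \(\Phi_p\) takes at most \(8A\) values.

\begin{lemma}[Equal codes give matching valuations]\label{lem:code}
Suppose that \(\Phi_p(x)=\Phi_p(y)\), and put \(n=x-y-h\).  Then there is an
integer \(d\) with \(0<d<2h\) such that
\begin{equation}\label{eq:match}
 \nu_p(n-i)=\nu_p(d+i)\qquad(0\leq i<K).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
 X=[x]_Q,\qquad Y=[y]_Q,\qquad w=X-Y-h,\qquad d=h-[X]_r+[Y]_r.
\]
Equality of the first coordinates gives \(|X-Y|<Q/2\), and equality of the
second gives \(0<d<2h\).  By definition,
\begin{equation}\label{eq:congruences}
 n\equiv w\pmod Q,\qquad w\equiv-d\pmod r.
\end{equation}

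Let \(0\leq i<K\).  By \eqref{eq:scales}, we have \(0<d+i<2K<r\).  As
\(w-i\equiv-(d+i)\pmod r\), the integer \(w-i\) is nonzero.  On the other
hand,
\[
 |w-i|<Q/2+h+K<Q.
\]
So \(Q\) does not divide \(w-i\), and hence does not divide \(n-i\).  Nor
does it divide \(d+i\), which lies strictly between \(0\) and \(Q\).  Since
\(Q=pq\), the largest powers of \(p\) dividing \(n-i\) and \(d+i\) are
therefore \(\gcd(n-i,q)\) and \(\gcd(d+i,q)\).  These are equal: \(q\)
divides both \(Q\) and \(r\), so \eqref{eq:congruences} gives
\(n-i\equiv-(d+i)\pmod q\).
\end{proof}

\section{Pigeonhole selection}\label{sec:select}

\begin{proposition}[Construction at fixed scales]\label{prop:fixed}
Let \(A\geq2\) and \(h\geq1\) be integers, and put
\[
 K=Ah,\qquad B=L_{2h}\binom{K+2h}{2h},\qquad C=(8A)^{\pi(K)}.
\]
Then there is an integer \(n\) with \(K<n\leq2BC\) such that
\(u(n,k)\leq n\) for all \(1\leq k\leq K\).  In particular, \(f(n)>K\).
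\end{proposition}

\begin{proof}
The vector \((\Phi_p(x))_{p\leq K}\) takes at most \(C\) values, so it agrees
at two of the \(C+1\) integers \(0,2B,4B,\ldots,2BC\).  Call them \(x>y\),
and put \(n=x-y-h\).  Since \(B\geq K+2h\), we have
\[
 K<B\leq2B-h\leq n\leq2BC.
\]

Let \(p\leq k\leq K\), and take \(d\) from Lemma~\ref{lem:code}.  Summing
\eqref{eq:match} over \(0\leq i<k\) and subtracting \(\nu_p(k!)\), we get
\[
 \nu_p\binom nk=\nu_p\binom{k+d-1}{k}
 \leq\nu_p\left(L_{2h}\binom{k+2h}{2h}\right),
\]
where the inequality is Lemma~\ref{lem:multiple} with \(j=d-1\) and
\(H=2h\).  Thus \(u(n,k)\) divides \(L_{2h}\binom{k+2h}{2h}\), and so
\(u(n,k)\leq B\leq n\).
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:fixed} with \(h\to\infty\) and
\(A=\lfloor\log h\,\log\log h\rfloor\).  Then
\[
 \log K\sim\log h,\qquad \log A\sim\log\log K,\qquad
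 h=\frac KA=o\!\left(\frac K{\log K}\right).
\]
The inequality \(\binom mj\leq(\e m/j)^j\) gives
\(\binom{K+2h}{2h}\leq(\e A)^{2h}\).  Together with \(\log L_{2h}=O(h)\),
this shows that \(\log(2B)=O(h\log A)\).  Hence, by \eqref{eq:pnt},
\begin{equation}\label{eq:size}
 \log n\leq\pi(K)\log(8A)+O(h\log A)
 \leq(1+o(1))\frac{K\log\log K}{\log K}.
\end{equation}
The function \(g(t)=t\log t/\log\log t\) is increasing for large \(t\), and
its value at the right side of \eqref{eq:size} is \((1+o(1))K\).  Since
\(n>K\to\infty\), we conclude that
\[
 f(n)>K\geq(1-o(1))\,g(\log n)
 =(1-o(1))\log n\,\frac{\log\log n}{\log\log\log n}.
\]
This gives \eqref{eq:main}.  The second assertion follows because the last
fraction tends to infinity.
\end{proof}

\begin{remark}[Without the prime number theorem]
The elementary inequality \(\prod_{p\leq x}p\leq4^x\) gives
\(\pi(x)\leq y+x\log4/\log y\) for every \(y>1\).  Taking
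\(y=x/(\log x)^2\) yields \eqref{eq:pnt} with \(\log4\) in place of \(1\).
The same proof then bounds the limsup below by \(1/\log4>0.72\), which is
still stronger than \cite[Theorem~1.1]{Bae2026}.
\end{remark}

\section{Structure of the argument}\label{sec:structure}

Lemma~\ref{lem:code} rests on two properties of \(n\).  It lies just below a
multiple of \(q\), and its residue modulo \(Q\) avoids \([0,K)\).  Reduction
modulo \(r\) provides the first because \(q\mid r\).  It provides the second
because \(r\) is so large that the integers lying just below multiples of
\(r\) step over \([0,K)\).  In general \(r\) does not divide \(Q\), and the
first coordinate of the code prevents \(w-i\) from wrapping around modulo
\(Q\).

The code in \cite{Bae2026} records only residues modulo primes.  Powers
above \(K\) are treated there by bounding an exceptional set, using depth
profiles, the Chinese remainder theorem, and exponential weighting
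\cite[Section~4]{Bae2026}, and then by a selection lemma that avoids this set
\cite[Section~5]{Bae2026}.  Here every pair with equal codes works, so both
steps disappear.  That tail estimate also calls for a search range longer
than the square of the number of codewords, which is the source of the
constant \(1/2\).  We search only \(C+1\) points.

Moreover, all primes \(p\leq K\) are treated alike.
Lemma~\ref{lem:multiple} therefore replaces the four carry ranges and the
count of primes in short intervals in \cite[Section~6]{Bae2026}.  No
remainder term in the prime number theorem is needed, and no auxiliary
constants remain to be optimized.

\section{Relation to Erd\H{o}s's original question}\label{sec:erdos}

Erd\H{o}s asked how fast \(f(n)\) grows.  Theorem~\ref{thm:main} and
\eqref{eq:known-upper} place its maximal order between
\((1-o(1))\log n\,\log\log n/\log\log\log n\) and \(O((\log n)^2)\).  Our
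lower bound has the same order of magnitude as Bae's, and the true maximal
order is not determined here.

\begin{thebibliography}{9}

\bibitem{APSSV26}
B.~Alexeev, M.~Putterman, M.~Sawhney, M.~Sellke, and G.~Valiant,
\emph{Short proofs in combinatorics and number theory},
arXiv:2603.29961, 2026.

\bibitem{Bae2026}
J.~H. Bae,
\emph{Unbounded logarithmic limsup in Erd\H{o}s Problem 684 via shifted carry
scheduling}, arXiv:2604.23784, version of September 2026.

\bibitem{Bloom684}
T.~F. Bloom, \emph{Erd\H{o}s Problem \#684},
\url{https://www.erdosproblems.com/684}.

\bibitem{Erdos1979}
P.~Erd\H{o}s, \emph{Some unconventional problems in number theory},
Acta Math. Acad. Sci. Hungar. \textbf{33} (1979), 71--80.

\bibitem{Li2026}
E.~Li, \emph{Erd\H{o}s Problem 684 at density one: small-prime parts of
binomial coefficients and Gaussian fluctuations}, arXiv:2606.08216, 2026.

\bibitem{Tenenbaum}
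G.~Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number
Theory}, 3rd ed., Graduate Studies in Mathematics \textbf{163}, American
Mathematical Society, 2015.

\end{thebibliography}

\end{document}
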